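\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\bigO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\title{Short Kempe sequences between colourings of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
	A Kempe change modifies a proper colouring of a graph by exchanging two colours on one connected component of the subgraph that they induce. Meyniel proved in 1978 that any two colourings of a planar graph with $k \geq 5$ colours are joined by a sequence of such changes. Bonamy, Bousquet, Feghali and Johnson conjectured that quadratically many changes suffice as soon as $k$ exceeds the degeneracy, which for the class of planar graphs means $k \geq 6$. For five colours, the best known bound is a polynomial of very large degree. We prove that in a planar graph on $n$ vertices:
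	\begin{itemize}
		\item any two $5$-colourings are joined by $\bigO(n^4)$ Kempe changes,
		\item for every fixed $k \geq 6$, any two $k$-colourings are joined by $\bigO(n \log^{k-1} n)$ Kempe changes.
	\end{itemize}
	The second bound confirms the conjecture for the class of planar graphs, and is optimal up to the logarithmic factors.
\end{abstract}

\section{Introduction}

Given a proper colouring of a graph and two colours $a$ and $b$, an $(a,b)$-chain is a connected component of the subgraph induced by the vertices with these colours. Exchanging $a$ and $b$ on one chain gives another proper colouring, and this operation is called a Kempe change. It was introduced in Kempe's attempt at the Four Colour Theorem, and is still one of the basic tools of graph colouring.

Kempe changes are also the moves of the Wang--Swendsen--Koteck\'y dynamics~\cite{WSK89}, which is used in statistical physics to sample colourings. Such a process can only be useful if any two colourings are joined by Kempe changes, and if the number of changes needed is small. For planar graphs the first question has long been understood. This paper is about the second one.

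\paragraph{Known results}
Las Vergnas and Meyniel~\cite{LM81} showed that the $k$-colourings of a $d$-degenerate graph are all joined by Kempe changes when $k \geq d+1$. Their induction can double the length of the sequence at each vertex. Bonamy, Bousquet, Feghali and Johnson proposed the following counterpart of Cereceda's conjecture~\cite{Cer07} on single-vertex recolourings.

\begin{conjecture}[\cite{BBFJ19}]
	\label{conj:kempe}
	If $G$ is a $d$-degenerate graph on $n$ vertices and $k \geq d+1$, then any two $k$-colourings of $G$ are joined by $\bigO(n^2)$ Kempe changes.
\end{conjecture}

Quadratic bounds are known when the degeneracy is replaced by the treewidth or the maximum degree~\cite{BDL24}. Planar graphs are $5$-degenerate, so for this class the conjecture concerns $k \geq 6$. With enough colours one can recolour one vertex at a time. This takes $\bigO(n)$ steps for $k \geq 10$~\cite{DF21}, $n \log^{\bigO(1)} n$ steps for $k \geq 8$~\cite{Feg21}, and $\bigO(n^6)$ steps for $k = 7$~\cite{BH22}. With six colours, single-vertex recolourings no longer connect all the colourings.

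Kempe changes do connect them even with five colours, by a theorem of Meyniel~\cite{Mey78} whose proof gives an exponential bound. The statement fails with four colours, although Mohar~\cite{Moh07}, building on work of Fisk~\cite{Fis77}, proved that it remains true for $3$-colourable planar graphs. The work closest to ours is that of Deschamps, Feghali, Kardo\v{s}, Legrand-Duchesne and Pierron~\cite{DFKLP23}, who obtained the first polynomial bound for five colours. Its exponent is large, and is usually quoted as $195$. To our knowledge it has not been improved, and no quadratic bound was known for six colours.

\paragraph{Our contribution}
We prove two results.

The first is that $\bigO(n^4)$ Kempe changes suffice for five colours. The outline of the induction comes from~\cite{Mey78, Moh07, DFKLP23}: identify equally coloured neighbours of a vertex of small degree, delete that vertex, and return to four colours using the Four Colour Theorem and Mohar's theorem. The new ingredient is a weight on each vertex, which records how many recolourings of already deleted vertices can be caused by one recolouring of that vertex. We always delete a light vertex, and Euler's formula then controls the growth of the total weight. Along the way we show that $\bigO(n \log n)$ changes suffice in Mohar's theorem.

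The second is that $\bigO(n \log^{k-1} n)$ changes suffice for every fixed $k \geq 6$. This proves Conjecture~\ref{conj:kempe} for the class of planar graphs, that is, for planar $G$ and $d=5$. A graph without edges shows that $n$ changes can be necessary. Here we delete a constant fraction of the vertices at a time. After the identifications every deleted vertex has at most four remaining neighbours, so that the deleted vertices can be handled with the list recolouring method of Bousquet and Heinrich~\cite{BH22} and Feghali~\cite{Feg21}.

We do not reach a quadratic bound for five colours. That question remains open.

\paragraph{Organisation}
Section~\ref{sec:prelim} contains the notation and some elementary facts. Five colours are treated in Section~\ref{sec:five}. There we first study vertices of small degree (Section~\ref{sec:small}) and the return to four colours (Section~\ref{sec:four}), and then carry out the weighted induction (Section~\ref{sec:weights}). Six or more colours are treated in Section~\ref{sec:six}, where Section~\ref{sec:follow} explains how the deleted vertices are recoloured and Section~\ref{sec:layers} how they are chosen.

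\section{Preliminaries}
\label{sec:prelim}

\subsection{Planar graphs}

Graphs are finite and simple unless we say otherwise. We write $N(v)$ for the set of neighbours of $v$, and $[k] = \{1, \ldots, k\}$. A $k$-colouring is a map from the vertices to $[k]$ which gives different colours to adjacent vertices. When vertices are identified, parallel edges are merged. We use the Four Colour Theorem.

\begin{proposition}[\cite{AH77, RSST97}]
	\label{prop:4ct}
	Every planar graph has a $4$-colouring.
\end{proposition}

A triangulation is an edge-maximal planar graph with $m \geq 4$ vertices. It has $3m-6$ edges and minimum degree at least $3$. The neighbours of each vertex $v$, in their cyclic order, form a cycle which bounds a face once $v$ is deleted. Counting edges gives $\sum_v (7 - \deg v) = m+12$, and therefore
\begin{equation}
	\label{eq:euler}
	\sum_{v \,:\, \deg v \leq 6} (7 - \deg v) > m \;.
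\end{equation}
In particular, more than $m/4$ vertices have degree at most $6$.

The following consequence of the Jordan curve theorem will be called the \emph{crossing property}. If $x_1, x_2, x_3, x_4$ appear in this order on a cycle bounding a face of a plane multigraph, then every path from $x_1$ to $x_3$ meets every path from $x_2$ to $x_4$.

\begin{lemma}
	\label{lem:saturate}
	Let $G$ be a planar graph with a colouring $\alpha$. By adding edges between vertices of different colours and identifying vertices of the same colour, $G$ can be turned into an edge-maximal planar graph.
\end{lemma}
\begin{proof}
	Suppose that $x$ and $y$ are not adjacent and that $G+xy$ is planar. If $\alpha(x) \neq \alpha(y)$, add this edge. Otherwise add it and contract it. Each step decreases the number of vertices, or keeps it and increases the number of edges, so the process stops.
\end{proof}

\subsection{Swaps}

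It is convenient to perform many Kempe changes at once. A \emph{swap} exchanges two colours $a$ and $b$ on a union $S$ of $(a,b)$-chains, and $S$ is its \emph{support}. Equivalently, it exchanges $a$ and $b$ on a set $S$ of vertices with these colours in such a way that the result is a proper colouring. A swap can be undone by a swap, and it is a succession of at most $|S|$ Kempe changes. Hence, if a sequence of swaps recolours each vertex $z$ exactly $f(z)$ times, then its two ends are joined by at most $\sum_z f(z)$ Kempe changes.

We will often use three observations.
\begin{itemize}
	\item Recolouring one vertex is a swap. If $X$ is an independent set and no neighbour of $X$ has colour $c$, then $X$ can be given the colour $c$ with at most $k-1$ swaps.
	\item Any permutation of the colours can be carried out with at most $k-1$ swaps.
	\item Let $\varphi : G \to G'$ be a graph homomorphism, and suppose that $G$ is coloured by $\alpha' \circ \varphi$, where $\alpha'$ is a colouring of $G'$. A swap of $G'$ with support $S$ \emph{pulls back} to a swap of $G$ with support $\varphi^{-1}(S)$. Along a sequence of swaps, $z$ is recoloured exactly as often as $\varphi(z)$.
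\end{itemize}
The last point applies whenever $G'$ is obtained from $G$ by adding vertices, adding edges, or identifying vertices of the same colour.

Finally, a \emph{random swap} is obtained by choosing a pair $\{a,b\}$ of colours uniformly at random, and putting each $(a,b)$-chain in the support independently with probability $\frac12$.

\section{Five colours}
\label{sec:five}

This section is devoted to the following result.

\begin{theorem}
	\label{thm:five}
	Any two $5$-colourings of a planar graph on $n$ vertices are joined by $\bigO(n^4)$ Kempe changes.
\end{theorem}

The induction needs a weighted statement. Given non-negative weights $w(z)$ on the vertices of $G$, let $w(G)$ be their sum. The \emph{cost} of a sequence of swaps is $\sum_z w(z) f(z)$, where $f(z)$ is the number of times that $z$ is recoloured. The theorem follows from two lemmas.

\begin{lemma}
	\label{lem:weights}
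	Let $G$ be a planar graph on $m$ vertices with non-negative weights $w$. From any $5$-colouring of $G$, a $4$-colouring can be reached by a sequence of swaps of cost $\bigO(m^3)\cdot w(G)$, where the implied constant is absolute.
\end{lemma}

\begin{lemma}
	\label{lem:oneclass}
	Let $G$ be a planar graph on $m \geq 2$ vertices, with a $4$-colouring $\beta$ and a $5$-colouring $\alpha$. If all the vertices coloured $5$ by $\alpha$ lie in one colour class of $\beta$, then $\alpha$ and $\beta$ are joined by $\bigO(\log m)$ swaps.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
	Give weight $1$ to every vertex. By Lemma~\ref{lem:weights}, each of the two colourings is joined to a $4$-colouring by $\bigO(n^4)$ Kempe changes. By Lemma~\ref{lem:oneclass}, these two $4$-colourings are joined by $\bigO(n \log n)$ Kempe changes.
\end{proof}

Lemma~\ref{lem:oneclass} is proved in Section~\ref{sec:four} and Lemma~\ref{lem:weights} in Section~\ref{sec:weights}. We begin with the local operation on which both of our theorems rest.

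\subsection{Vertices of small degree}
\label{sec:small}

In this subsection the number of colours is any $k \geq 5$. Let $G$ be a triangulation with a $k$-colouring $\alpha$, and let $v$ be a vertex of degree $d \leq 6$ with neighbours $u_1, \ldots, u_d$ in cyclic order. We say that $v$ is \emph{foldable} if, up to a rotation of the indices, one of the following holds:
\begin{itemize}
	\item $d = 3$;
	\item $d \in \{4,5\}$ and $\alpha(u_1) = \alpha(u_3)$;
	\item $d = 6$ and $\alpha(u_1) = \alpha(u_3) = \alpha(u_5)$;
	\item $d = 6$, $\alpha(u_1) = \alpha(u_3)$ and $\alpha(u_4) = \alpha(u_6)$.
\end{itemize}
\emph{Folding at $v$} consists in choosing one such condition and identifying the neighbours which it declares to have equal colours. Afterwards $v$ has three neighbours if $d \leq 4$, and four if $d \geq 5$. The folded graph need not be planar, but it becomes planar when $v$ is deleted. Indeed, the identifications can be made by drawing non-crossing edges in the face of $G-v$ which contained $v$, and contracting them.

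The next lemma shows that a few Kempe changes make $v$ foldable. A similar analysis of the vertices of degree at most six is used in~\cite{DFKLP23}.

\begin{lemma}
	\label{lem:rank}
	One can assign to $v$ a rank in $\{0, \ldots, 5\}$, depending only on the colours of $u_1, \ldots, u_d$, with the following properties. The rank is $0$ if and only if $v$ is foldable, and if it is positive then some Kempe change decreases it.
\end{lemma}
\begin{proof}
	All the chains below avoid the colour of $v$, so the crossing property applies to them in $G-v$.

	Suppose first that four neighbours $x_1, x_2, x_3, x_4$, in cyclic order, have colours which appear only once on $N(v)$. By the crossing property, either $x_1$ and $x_3$ lie in different $(\alpha(x_1), \alpha(x_3))$-chains, or the same holds for $x_2$ and $x_4$. So one Kempe change decreases the number of colours on $N(v)$. If $d \in \{4,5\}$ and $v$ is not foldable, then all its neighbours have different colours, and we give it rank $1$. If $d = 6$ and $N(v)$ carries six or five colours, we give it rank $5$ or $4$ respectively.

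	There remains the case where $d = 6$, at most four colours appear on $N(v)$, and $v$ is not foldable. No colour appears three times. Moreover, two equally coloured pairs must cross, because up to rotation the only two disjoint non-crossing pairs of non-consecutive vertices are $\{u_1,u_3\}$ and $\{u_4,u_6\}$. Up to symmetry and the names of the colours, the word $\alpha(u_1)\cdots\alpha(u_6)$ is therefore one of the following four.
	\begin{itemize}
		\item $121234$, of rank $1$. If the $(1,3)$-chain of $u_5$ contains $u_1$, then the $(2,4)$-chain of $u_6$ avoids $u_2$ and $u_4$, and changing it gives $121232$. If the $(1,3)$-chain of $u_5$ contains $u_3$, then the $(2,4)$-chain of $u_4$ avoids $u_2$ and $u_6$, and changing it gives $121434$. Otherwise, changing the $(1,3)$-chain of $u_5$ gives $121214$. In each case $v$ becomes foldable.
		\item $121324$, of rank $1$. If the $(1,2)$-chain of $u_5$ avoids $u_1$, then it also avoids $u_2$ and $u_3$, and changing it gives $121314$. Otherwise the $(3,4)$-chain of $u_4$ avoids $u_6$, and changing it gives $121424$. Again $v$ becomes foldable.
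		\item $123124$, of rank $2$. If the $(1,3)$-chain of $u_1$ avoids $u_3$, then it also avoids $u_4$, and changing it gives $323124$. Otherwise the $(2,4)$-chain of $u_2$ avoids $u_5$ and $u_6$, and changing it gives $143124$. Both words are of the previous type (read the second one from $u_6$).
		\item $123123$, of rank $3$. As $k \geq 5$, we may assume that $\alpha(v) \neq 4$. If the $(3,4)$-chain of $u_6$ avoids $u_3$, changing it gives $123124$. Otherwise the $(1,2)$-chain containing $u_4$ and $u_5$ avoids $u_1$ and $u_2$. Changing it gives $123213$, and $v$ becomes foldable. \qedhere
	\end{itemize}
\end{proof}

We also need to put a deleted vertex back into a sequence of swaps. The idea of choosing its new colour by looking ahead in the sequence is standard for single-vertex recolourings, see for instance~\cite{BP16}.

\begin{lemma}
	\label{lem:lift}
	Let $H$ be a graph with a $5$-colouring, and let $v$ be a vertex of degree $p \in \{3,4\}$. Consider a sequence of swaps of $H - v$ which starts from this colouring and recolours each vertex $z$ exactly $f(z)$ times. Then there is a sequence of swaps of $H$ which makes the same recolourings on $H-v$, and recolours $v$ at most
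	$$ 1 + \frac{1}{5-p} \sum_{z \in N(v)} f(z) $$
	times.
\end{lemma}
\begin{proof}
	Consider one swap of the sequence, with colours $a, b$ and support $S$. If $S$ does not meet $N(v)$, or if $v$ is coloured neither $a$ nor $b$, then it is also a swap of $H$. Otherwise, say that $v$ has colour $a$, so that some neighbour of $v$ in $S$ has colour $b$. There are two ways to proceed, and each of them recolours $v$ once.
	\begin{itemize}
		\item We can first give $v$ any colour $c \neq a$ which is absent from $N(v)$, and then perform the swap.
		\item If only one neighbour of $v$ has colour $b$, we can perform the swap with support $S \cup \{v\}$, which gives $v$ the colour $b$.
	\end{itemize}
	If $b$ appears once on $N(v)$, the first way offers at least $4-p$ colours and the second offers one more. If $b$ appears several times, the first way offers at least $5-p$ colours. So there are always $5-p$ choices for the new colour of $v$. This proves the lemma for $p=4$.

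	If $p=3$, we have two choices, and neither colour appears on $N(v)$ after the swap. The next swap which meets $N(v)$ involves a colour present on $N(v)$, so it involves at most one of our two choices. We take a choice which it does not involve. Then, among the swaps which meet $N(v)$, no two consecutive ones force $v$ to move. There are at most $\sum_{z \in N(v)} f(z)$ such swaps, and the bound follows.
\end{proof}

\subsection{Returning to four colours}
\label{sec:four}

The following is a quantitative form of Mohar's theorem. We follow his plan of completing the graph to a triangulated one~\cite{Moh07} and then using Fisk's singular edges~\cite{Fis77}. In both parts we make each swap deal with a constant fraction of the remaining work.

\begin{lemma}
	\label{lem:mohar}
	Let $H$ be a planar graph on $m \geq 2$ vertices, with a $4$-colouring $\alpha$ and a $3$-colouring $\beta$. Then $\alpha$ can be transformed into $\beta$ by $\bigO(\log m)$ swaps which only use colours in $[4]$.
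\end{lemma}
\begin{proof}
	Throughout the proof, $\alpha$ denotes the current $4$-colouring. We are free to add vertices and edges as long as both colourings are extended, since swaps pull back to subgraphs. Parallel edges are allowed.

	We may assume $m \geq 4$. Add edges to $H$ until it is a triangulation, and subdivide each new edge once. Both colourings extend to the new vertices, which have degree two. There are now $\bigO(m)$ faces, each bounded by a cycle of length between $3$ and $6$.

	Consider a face bounded by a cycle $x_1 \cdots x_\ell$ with $\ell \geq 4$, where indices are taken modulo $\ell$. An index $i$ is \emph{matched} if the equalities $\alpha(x_i) = \alpha(x_{i+2})$ and $\beta(x_i) = \beta(x_{i+2})$ are both true or both false. The face is \emph{ready} if it has a matched index, or if $\alpha(x_i) = \alpha(x_{i+3})$ for all $i$.

	\begin{claim}
		By adding edges and at most two vertices, and extending both colourings, a ready face can be divided into triangles and at most one other face, which is bounded by a shorter cycle.
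	\end{claim}
	\begin{proof}
		Suppose that no index is matched. Then $\alpha$ has period three on the cycle, so $\alpha(x_i) \neq \alpha(x_{i+2})$ for all $i$, and hence $\beta(x_i) = \beta(x_{i+2})$ for all $i$. Both colourings miss a colour on the cycle, and we add a vertex adjacent to all of it.

		Suppose now that the index $1$ is matched. If $x_1$ and $x_3$ differ in both colourings, add the edge $x_1x_3$. Otherwise they agree in both. If $\ell \geq 5$ we then add the edge $x_1x_4$, so that in any case $x_1x_2x_3x_4$ bounds a face. Consider the pairs $(a,b) \in [4] \times [3]$ with $a \neq \alpha(x_1)$ and $b \neq \beta(x_1)$, and call two pairs adjacent when they differ in both coordinates. They form a $6$-cycle, which contains the pairs of colours of $x_2$ and of $x_4$. These two pairs are joined by a walk of length $1$, $2$ or $3$. Draw inside the face a path from $x_2$ to $x_4$ coloured like this walk, and join its inner vertices to $x_1$ and $x_3$.
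	\end{proof}

	\begin{claim}
		A face which is not ready becomes ready after a random swap with probability at least $\frac{1}{12}$.
	\end{claim}
	\begin{proof}
		We may assume $\alpha(x_1) \neq \alpha(x_4)$. Then $\{\alpha(x_1), \alpha(x_3)\}$ and $\{\alpha(x_2), \alpha(x_4)\}$ are disjoint, so they are contained in two complementary pairs of colours. By the crossing property, either $x_1$ and $x_3$ lie in different chains of the first pair, or $x_2$ and $x_4$ lie in different chains of the second. With probability at least $\frac16 \cdot \frac12$, the swap changes exactly one of these two chains. This reverses whether the two vertices have the same colour in $\alpha$, so the corresponding index becomes matched.
	\end{proof}

	We now alternate two operations. We divide ready faces until none is left, and then apply a swap after which at least a twelfth of the non-triangular faces are ready. Let $\Phi$ be the sum of $\ell - 3$ over all faces. It is at most three times the number of non-triangular faces, and every division decreases it. So each round multiplies $\Phi$ by at most $\frac{35}{36}$. After $\bigO(\log m)$ swaps, we have a loopless plane multigraph with $\bigO(m)$ edges whose faces are all triangles. Its degrees are even, because $\beta$ alternates between two colours around each vertex.

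	Each edge lies on two faces. It is \emph{singular} if the third vertices of these faces have the same colour in $\alpha$. Let $\{a,b,c,e\} = [4]$, and let $E_{ab}$ be the set of non-singular edges whose ends are coloured $a$ and $b$.

	\begin{claim}
		One swap makes all the edges of $E_{ab}$ singular, and leaves the status of every other edge unchanged.
	\end{claim}
	\begin{proof}
		Let $z$ be a vertex of colour $a$. The colours seen around $z$ form a closed walk of even length in the triangle $\{b,c,e\}$. A closed walk uses the three sides of a triangle with the same parity, so here each side is used an even number of times. A visit to $b$ uses the side $bc$ once if the corresponding edge at $z$ is non-singular, and zero or two times otherwise. Hence $z$ is incident to an even number of edges of $E_{ab}$. The same holds for the vertices of colour $b$.

		It follows that there is a set $R$ of faces such that $E_{ab}$ is exactly the set of edges with one face in $R$ and the other outside. A vertex of colour $c$ or $e$ is not incident to $E_{ab}$, so its faces are all in $R$ or all outside. Exchanging $c$ and $e$ on the vertices of the faces of $R$ is therefore a swap. It applies this transposition to the colours of every face of $R$, and does not modify the other faces. This gives the claim.
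	\end{proof}

	Choosing the largest of the six sets $E_{ab}$ each time, all edges are singular after $\bigO(\log m)$ further swaps. Adjacent faces then carry the same three colours, so $\alpha$ uses only three colours. Such a colouring is determined by its values on one face. Hence $\alpha$ and $\beta$ differ by a permutation of the colours, which takes at most three more swaps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oneclass}]
	Let $J$ be a colour class of $\beta$ containing all the vertices coloured $5$. No neighbour of $J$ has colour $5$, so we can give this colour to the whole of $J$. The graph $G-J$ is now coloured with colours in $[4]$, and the other three classes of $\beta$ form a $3$-colouring of it. Apply Lemma~\ref{lem:mohar} to $G-J$. Its swaps do not involve the colour $5$, so they are swaps of $G$. We obtain a colouring with the same classes as $\beta$, and finish by permuting the colours.
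\end{proof}

\subsection{Proof of Lemma~\ref{lem:weights}}
\label{sec:weights}

Let $C$ be a large absolute constant, and set
$$ F(m) = C m^3 \sum_{j=1}^{m} \frac{1}{j^2} \leq 2Cm^3 \;. $$
We prove by induction on $m$ that a cost of $F(m)\, W$ is enough, where $W = w(G)$. Whenever we identify vertices we add their weights, so that pulling back a sequence of swaps preserves its cost.

If $m \leq 4$, some colour is unused, and at most one swap removes the colour $5$. So let $m \geq 5$. Since $F$ is increasing, Lemma~\ref{lem:saturate} and the induction hypothesis allow us to assume that $G$ is a triangulation. By~\eqref{eq:euler}, there is a vertex $v$ of degree $d \leq 6$ such that
\begin{equation}
	\label{eq:light}
	w(v) \leq (7-d)\, \frac{W}{m} \;.
\end{equation}
Indeed, if there were none, then summing over the vertices of degree at most $6$ would give a weight larger than $W$.

By Lemma~\ref{lem:rank}, at most five Kempe changes make $v$ foldable, at a cost of at most $5W$. Let $H$ be the graph obtained by folding at $v$, and let $p$ be the degree of $v$ in $H$. The graph $H-v$ is planar and has $m-r$ vertices, where $r = 1+d-p$. We define weights $w'$ on $H-v$ by adding $\frac{w(v)}{5-p}$ to the weight of each of the $p$ neighbours of $v$. By~\eqref{eq:light}, their sum $W'$ satisfies
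$$ W' = W + \left(\frac{p}{5-p} - 1\right) w(v) \leq \left(1 + \frac{g}{m}\right) W, \qquad g = (7-d)\left(\frac{p}{5-p} - 1\right). $$
The possible values are as follows.
$$
\begin{array}{c|cccc}
	d & 3 & 4 & 5 & 6 \\ \hline
	p & 3 & 3 & 4 & 4 \\
	r & 1 & 2 & 2 & 3 \\
	g & 2 & 3/2 & 6 & 3
\end{array}
$$
In all cases $g \leq 3r$.

By induction, a sequence of swaps leads to a $4$-colouring of $H-v$ and has cost at most $F(m-r)\,W'$ for the weights $w'$. Extend it to $H$ by Lemma~\ref{lem:lift}, and pull it back to $G$. If $f(z)$ counts the recolourings of a vertex $z$ of $H-v$, then the recolourings of $v$ cost at most
$$ w(v) + \sum_{z \in N_H(v)} \frac{w(v)}{5-p}\, f(z) \;. $$
The sum is exactly the part of the cost due to the weights that we added. So the whole sequence has cost at most $F(m-r)\,W' + W$ in $G$.

At this point, only $v$ can have colour $5$. By Proposition~\ref{prop:4ct} the graph $G$ has a $4$-colouring, and by Lemma~\ref{lem:oneclass} we can reach it with $\bigO(\log m)$ swaps, each of cost at most $W$. If $C$ is large enough, the total cost divided by $W$ is at most
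\begin{align*}
	\left(1 + \frac{3r}{m}\right) F(m-r) + Cm
	&\leq \left(1 + \frac{3r}{m}\right)\left(1 - \frac rm\right)^3 C m^3 \sum_{j=1}^{m-1} \frac1{j^2} + Cm \\
	&\leq F(m) \;,
\end{align*}
where we used $(1+3x)(1-x)^3 \leq e^{3x}e^{-3x} = 1$ for $0 \leq x \leq 1$. This completes the induction, and with it the proof of Theorem~\ref{thm:five}. \qed

\section{Six colours or more}
\label{sec:six}

From now on $k \geq 6$ is fixed, and the implied constants may depend on $k$. We prove the following.

\begin{theorem}
	\label{thm:six}
	Any two $k$-colourings of a planar graph on $n \geq 2$ vertices are joined by a sequence of swaps which recolours each vertex $\bigO(\log^{k-1} n)$ times. In particular, they are joined by $\bigO(n \log^{k-1} n)$ Kempe changes.
\end{theorem}

We again fold at vertices of small degree and delete them, but now a constant fraction of the vertices at a time. The deleted vertices then form logarithmically many layers. Putting the layers back one by one would multiply the length of the sequence by a constant each time. The sixth colour lets us treat all of them together, at a price which is polynomial in their number.

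\subsection{Following a swap through the layers}
\label{sec:follow}

A graph $Q$ is \emph{layered} if its vertices are partitioned into a set $X$ and independent sets $D_1, \ldots, D_h$, in such a way that each vertex of $D_i$ has at most four neighbours in $X \cup D_1 \cup \cdots \cup D_{i-1}$. The induced subgraph $Q[X]$ is the \emph{core}, and the sets $D_i$ are the \emph{layers}. The graph $Q$ need not be planar.

\begin{lemma}
	\label{lem:follow}
	Let $Q$ be a layered graph with $h$ layers and a $k$-colouring. For any swap of the core, there is a sequence of swaps of $Q$ which has the same effect on the core and recolours each vertex $\bigO((h+1)^{k-2})$ times.
\end{lemma}

This relies on the next statement about list colourings. It is essentially the argument of Bousquet and Heinrich~\cite{BH22}, applied to layers rather than to single vertices as in the work of Feghali~\cite{Feg21}. We include a proof in the form that we need. Given lists $L(v)$, an $L$-colouring is a proper colouring in which each vertex $v$ has a colour from $L(v)$.

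\begin{lemma}
	\label{lem:lists}
	Let $D$ be a graph whose vertices are partitioned into independent sets $D_1, \ldots, D_h$, with $h \geq 1$. Call \emph{parents} of a vertex its neighbours in earlier sets, and let $p(v)$ be the number of parents of $v$. Suppose that the lists are taken from a set of $q \geq 2$ colours, and that $|L(v)| \geq p(v)+2$ for all $v$. Then any two $L$-colourings are joined, through $L$-colourings, by single-vertex recolourings in which each vertex moves at most $R_q = \bigO_q(h^{q-2})$ times.
\end{lemma}
\begin{proof}
	We use induction on $q$. If $q = 2$ there are no edges, and $R_2 = 1$. Let $q \geq 3$ and $R = R_{q-1}$.

	For a colour $c$, build an independent set $I_c$ by going through $D_1, \ldots, D_h$ in order, and taking a vertex $v$ whenever $c \in L(v)$ and no parent of $v$ has been taken. An $L$-colouring is \emph{$c$-full} if the set of vertices coloured $c$ is exactly $I_c$. A vertex outside $I_c$ either does not have $c$ in its list or has a parent in $I_c$. Hence $D - I_c$, with $c$ removed from the lists, satisfies the hypothesis with $q-1$ colours. We deduce three facts.
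	\begin{enumerate}
		\item A colouring which avoids $c$ can be made $c$-full by moving each vertex at most once.
		\item Any two $c$-full colourings are joined with at most $R$ moves per vertex, by induction.
		\item For $c' \neq c$, some $c$-full colouring avoids $c'$. Indeed, after removing $c'$ as well, each vertex of $D-I_c$ still has more colours than parents, so we can colour greedily.
	\end{enumerate}
	Together they give the following property: a colouring which avoids a colour $c$ can be turned into one which avoids any other given colour $c'$, with at most $R+1$ moves per vertex.

	Now fix $c$ and start from any $L$-colouring. We remove $c$ from $D_h, D_{h-1}, \ldots, D_1$ in this order. Suppose that $D' = D_{i+1} \cup \cdots \cup D_h$ avoids $c$. Each vertex $v \in D_i$ of colour $c$ has a colour $t(v) \in L(v) \setminus \{c\}$ which none of its parents uses. The graph induced by $D'$ satisfies the hypothesis of the lemma if we remove from each list the current colours of the neighbours outside $D'$. For each $c' \neq c$ in turn, we do three things. We use the property above to make $D'$ avoid $c'$. We then give the colour $c'$ to the vertices $v$ with $t(v) = c'$. Finally we update the lists, and use the property again to make $D'$ avoid $c$.

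	In this way we reach a colouring of $D$ which avoids $c$, with at most $2hq(R+1)+1$ moves per vertex. By the first two facts, two such colourings are joined with at most $R+2$ moves per vertex. So we can take $R_q = 4hq(R+1) + R + 4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:follow}]
	We may assume $h \geq 1$. Let $D = Q - X$, and let $L(v)$ be the set of colours which do not appear on the neighbours of $v$ in the core. Since $k \geq 6$, we have $|L(v)| \geq p(v) + 2$.

	The swap brings at most one new colour to the neighbours of $v$ in the core, because if one of them changes, then one of the two colours involved was already present. Removing this colour from $L(v)$ leaves at least $p(v)+1$ colours. So $D$ has a greedy colouring which is compatible with the core both before and after the swap. We move to this colouring by Lemma~\ref{lem:lists}. The swap of the core then produces a proper colouring of $Q$, so it is a swap of $Q$.
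\end{proof}

\subsection{Building the layers}
\label{sec:layers}

We need two facts about the core. The first produces a large layer, and the second is used to put this layer back.

\begin{lemma}
	\label{lem:many}
	There is a constant $\delta = \delta(k) > 0$ with the following property. Let $G$ be a triangulation on $m$ vertices, with a $k$-colouring and a $4$-colouring $\beta$. After five suitable swaps of the $k$-colouring, some colour class of $\beta$ contains at least $\delta m$ foldable vertices.
\end{lemma}
\begin{proof}
	Apply five successive random swaps, and let $\varepsilon = 2^{-6}/\binom k2$. Let $v$ be a vertex of degree at most $6$. For any pair of colours, at most six chains meet $N(v)$. Suppose that the rank of $v$ is positive. Then, with probability at least $\varepsilon$, the next swap has the same effect on $N(v)$ as the Kempe change given by Lemma~\ref{lem:rank}, and so decreases the rank. If the rank is $0$, then with probability at least $\varepsilon$ the next swap does not modify $N(v)$.

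	Hence $v$ is foldable at the end with probability at least $\varepsilon^5$. There are more than $m/4$ such vertices, so for some outcome at least $\varepsilon^5 m/4$ vertices are foldable. A quarter of them lie in one class of $\beta$.
\end{proof}

\begin{lemma}
	\label{lem:two}
	Let $G$ be a graph with a $4$-colouring $\beta$ and a $k$-colouring $\alpha$. If all the vertices $z$ with $\alpha(z) > 4$ lie in one colour class of $\beta$, then $\alpha$ and $\beta$ are joined by $\bigO(1)$ swaps.
\end{lemma}
\begin{proof}
	Let $B_1, \ldots, B_4$ be the classes of $\beta$, where $B_1$ contains the vertices with $\alpha(z) > 4$. Give the colour $5$ to $B_1$, and then the colour $6$ to $B_2$. For $c = 2, 3, 4$ in turn, exchange the colours $1$ and $c$ on the set formed by the vertices of $B_3$ coloured $c$ and the vertices of $B_4$ coloured $1$. This is a swap, since $B_3$ and $B_4$ are independent. Afterwards all of $B_3$ has colour $1$. Give the colour $2$ to $B_4$, and permute the colours.
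\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
	We describe a recursive procedure. Its input is a layered graph $Q$ with a planar core $G$, together with a $k$-colouring. Its output is a sequence of swaps of $Q$ after which the core only uses colours in $[4]$. Each time that we perform a swap of the core, we carry it out in $Q$ by Lemma~\ref{lem:follow}.
	\begin{enumerate}
		\item Apply Lemma~\ref{lem:saturate} to the core. This does not increase the number of neighbours in the core of any vertex of a layer, so the graph remains layered. We keep the names $Q$ and $G$. If $G$ has at most four vertices, permute its colours so that they lie in $[4]$, and stop.
		\item Otherwise $G$ is a triangulation, on $m$ vertices say. Choose a $4$-colouring $\beta$ of $G$. By Lemma~\ref{lem:many}, after five swaps some class of $\beta$ contains a set $I$ of at least $\delta m$ foldable vertices.
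		\item Fold at all the vertices of $I$, and let $Q'$ be the resulting graph. Take $I$ as its first layer, followed by the old layers, and take the image of $G-I$ as its core. Each vertex of $I$ has at most four neighbours in the new core, so $Q'$ is layered. Since $I$ is independent, its vertices lie in distinct faces of $G-I$, and the identifications can be made separately inside these faces. So the new core is planar, and it has at most $(1-\delta) m$ vertices.
		\item Run the procedure on $Q'$, and pull the sequence back to $Q$. Now $G-I$ only uses colours in $[4]$.
		\item Use Lemma~\ref{lem:two} to transform the colouring of $G$ into $\beta$.
	\end{enumerate}
	At the end, the whole sequence is pulled back through the modifications of the first step.

	Run the procedure on the given planar graph, with no layers. The depth of the recursion is $\bigO(\log n)$, so the number of layers is always $\bigO(\log n)$. Each call uses Lemma~\ref{lem:follow} a bounded number of times. A vertex of the original graph is recoloured exactly as often as its image, that is $\bigO(\log^{k-2} n)$ times for each call and $\bigO(\log^{k-1} n)$ times in total.

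	We do this for both of the given colourings, and join the two resulting $4$-colourings by Lemma~\ref{lem:two}.
\end{proof}

\section{Conclusion}

The Kempe distance between two colourings of a planar graph is almost linear with six or more colours, and at most quartic with five. The main question left is whether a quadratic, or even linear, bound holds for five colours. In our proof the inequality $g \leq 3r$ is tight only for the vertices of degree five. Such a vertex keeps four neighbours after folding, and may have a single choice each time that it has to move. The analysis does not use the fact that folding also changes the degrees of these neighbours, and doing so might lower the exponent.

With six colours, it would be interesting to remove the logarithmic factors. They come from the number of layers, so a linear bound would seem to need a way of returning to four colours which does not disturb all the layers at every level.

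\end{document}
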